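# Universal low temperature thermodynamics of a confined charged particle with momentum dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature quantum thermodynamic functions (QTF) of a charged particle coupled to a heat bath through its momentum. Earlier exact results need a harmonic well and a uniform magnetic field. Here the trap may be anharmonic or have hard walls, the field may be inhomogeneous, and the coupling may have any strength. For a bath with spectral exponent $\nu>-1$, the entropy is asymptotically a Schottky term from finitely many levels plus a $T^{\nu+1}$ term fixed by the bath alone. This holds uniformly in trap and field, even at level crossings. For each fixed trap we also obtain the first non-universal power, $T^{\nu+3}$, with its exact coefficient. For the magneto-oscillator we find the crossover at all field strengths and show that a previously proposed field-controlled power law does not occur.

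## I. Introduction

In the system-plus-reservoir description of quantum dissipation, a particle interacts linearly with many harmonic oscillators [1,2]. The interaction usually involves the particle's position. Coupling through the momentum was considered by Leggett [3], and the momentum–momentum form was developed in Refs. [4,5]. Cuccoli *et al.* [4] treated its thermodynamics in anharmonic potentials within an effective-potential approximation.

Exact free energies are available for the harmonic oscillator [6] and the magneto-oscillator [7]; see Ref. [8] for a review. Rajesh and Bandyopadhyay [9] studied a memory function proportional to $\omega^\nu$. They obtained a zero-field entropy $S\propto T^{\nu+1}$ and proposed that the field and the confinement can switch it to $S\propto T^{\nu+3}$. All these exact treatments depend on the equations of motion being linear.

We remove that restriction and settle how far the QTF can be controlled. The principal results are as follows.

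(i) At every temperature, the free energy is the sum of an explicit bath-only term and the free energy of a coordinate-coupled model, Eq. (7).

(ii) Uniformly in trap and field, $S$ is a Schottky entropy plus a universal $T^{\nu+1}$ term, up to smaller corrections, Eq. (22). No adjustment of these parameters makes $S$ vanish faster.

(iii) For a fixed trap, the first non-universal power in $S$ is $T^{\nu+3}$. Its coefficient is given by the exact static susceptibility of the interacting ground level, whether degenerate or not, Eq. (28).

(iv) In a harmonic well, a strong field produces an activated and then a logarithmic entropy, Eq. (31).

Result (iii) is the counterpart of the generalized Wilson ratio of the dissipative two-state system [1,10]. We know of no earlier proof of (ii) or (iii) for a general trap.

Several tools are borrowed. Canonical maps between linear bath models are standard [2]. Gaussian quadrature of a bath is discussed in Ref. [11], and related few-mode compressions appear in Refs. [12,13]. The pull-through and compactness method for ground states is that of Refs. [14,15]. The use of a gap proportional to an infrared cutoff goes back to Ref. [16].

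Section II sets up the model and the basic estimates. Section III derives the QTF, and Sec. IV concludes.

## II. Model system & basic estimates

With $\hbar=k_B=1$ and $\boldsymbol\Pi=\mathbf p-q\mathbf A(\mathbf r)/c$, the Hamiltonian is

$$H_0=\frac{\boldsymbol\Pi^2}{2m}+V(\mathbf r)+\sum_j\left[\frac{(\mathbf p_j-g_j\boldsymbol\Pi)^2}{2m_j}+\frac{m_j\omega_j^2\mathbf q_j^2}{2}\right].\tag{1}$$

Define $m_r^{-1}=m^{-1}+\sum_jg_j^2/m_j$ and $H_S=\boldsymbol\Pi^2/2m_r+V$.

The particle moves in an open set $\mathcal D\subseteq\mathbb R^3$ with hard walls. We take $V\ge0$, with $V$ and $\mathbf A^2$ locally integrable. A *trap* is a triple $(\mathcal D,V,\mathbf A)$ such that

$$\mathbf r^2\le C_0(V+1)\ \text{ on }\mathcal D,\qquad \inf\operatorname{spec}H_S\le C_0\tag{2}$$

for some $C_0$. Harmonic wells, multiple wells, boxes and rings all qualify. By the diamagnetic inequality [17], $\operatorname{Tr}e^{-tH_S}$ is at most the corresponding trace for the potential $\mathbf r^2/C_0-1$ without field.

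The bath enters through the measure $\kappa=\sum_j(mg_j^2/m_j)\delta_{\omega_j}$. We assume a highest bath frequency and use it as the unit. In the continuum limit, taken at fixed $m_r$, $\kappa$ converges weakly to a finite measure on $(0,1]$. Near $\omega=0$ we assume

$$\kappa(d\omega)=w(\omega)\,\omega^\nu d\omega,\qquad \nu>-1,\qquad w_0\equiv w(0)>0,\tag{3}$$

with $w$ Lipschitz. In a harmonic well of frequency $\omega_0$, the memory function of Refs. [7,9] has $\operatorname{Re}\mu_d=\frac\pi2m_r\omega_0^2w\,\omega^\nu$. The condition $\nu>-1$ is exactly what $m_r>0$ requires at low frequency. We also define

$$K(\omega)=1+\int\frac{\omega^2\,\kappa(d\omega')}{\omega^2-\omega'^2}.\tag{4}$$

For small real $\omega$, approached from above, $\operatorname{Im}K=-\frac\pi2w\,\omega^{\nu+1}$ and $K=1+O(\omega^{\min(1,\nu+1)})$.

The free energy is $F_0=-T\ln(\operatorname{Tr}e^{-\beta H_0}/Z_B)$, where $\beta=1/T$ and $Z_B$ belongs to the uncoupled bath. The entropy is $S=-\partial_TF_0$. Until Sec. III B, all constants $C$ and all error terms depend only on $m$, the bath, $C_0$ and any displayed exponents. The symbol $O(T^\infty)$ means smaller than every power of $T$.

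### A. Exact splitting of the free energy

Keep $\mathbf r$ and introduce the coordinates $\mathbf z_j=\sqrt{m_j}\,\omega_j(\mathbf q_j+m_rg_j\mathbf r/m_j)$, with conjugate momenta $\boldsymbol\pi_j$. This unitary change of variables replaces $\boldsymbol\Pi$ by $\boldsymbol\Pi+m_r\sum_jg_j\mathbf p_j/m_j$ and gives

$$H_0=H_S+\tfrac12\sum_{j,k}\Theta_{jk}\,\boldsymbol\pi_j\cdot\boldsymbol\pi_k+\tfrac12\sum_j(\mathbf z_j-\sqrt{m_r}\,v_j\mathbf r)^2 .$$

Here $v_j=\sqrt{m_r/m_j}\,g_j\omega_j$ and $\Theta_{jk}=\omega_j^2\delta_{jk}-v_jv_k$. Since $\sum_jv_j^2/\omega_j^2=1-m_r/m<1$, the eigenvalues $\Omega_k^2$ of $\Theta$ lie in $(0,1]$. Diagonalizing $\Theta$ turns $H_0$, apart from zero-point energy, into

$$H=H_S+\sum_k\Omega_k(\mathbf a_k-u_k\mathbf r)^\dagger\cdot(\mathbf a_k-u_k\mathbf r).\tag{5}$$

The couplings satisfy $2\Omega_ku_k^2=m_r\tilde v_k^2$, where $\tilde v_k$ are the components of $v$ in the eigenbasis.

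Put $\tau=\sum_ku_k^2\delta_{\Omega_k}$. The formulas for the inverse and determinant of a rank-one perturbation give

$$M(\omega)\equiv m_r+\int\frac{2\Omega\,\tau(d\Omega)}{\Omega^2-\omega^2}=\frac m{K(\omega)},\qquad \prod_k\frac{\Omega_k^2-\omega^2}{\omega_k^2-\omega^2}=\frac{m_r}mK(\omega).\tag{6}$$

Let $H_B=\sum_k\Omega_k\mathbf a_k^\dagger\cdot\mathbf a_k$ and $F_c=-T\ln(\operatorname{Tr}e^{-\beta H}/\operatorname{Tr}e^{-\beta H_B})$. Then

$$F_0=F_u+F_c,\qquad F_u=\frac{3T}2\sum_{l\in\mathbb Z}\ln\frac{m_rK(iy_l)}m=-\frac3\pi\int_0^\infty\Big(n_B+\frac12\Big)\varphi\,d\omega.\tag{7}$$

Here $y_l=2\pi lT$, $n_B(\omega)=(e^{\beta\omega}-1)^{-1}$ and $\varphi=-\arg K\in[0,\pi]$. The term $F_u$ is the free energy difference between the oscillators $\Omega_k$ and the oscillators $\omega_j$. **It does not involve the trap or the field.**

Because $\varphi\simeq\frac\pi2w_0\omega^{\nu+1}$, the entropy of this term is

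$$S_u=\tfrac32w_0\,\Gamma(\nu+3)\zeta(\nu+2)\,T^{\nu+1}\left[1+O(T^{\min(1,\nu+1)})\right].\tag{8}$$

Set $s=\nu+3>2$. The imaginary part of Eq. (6) gives, at low frequency,

$$\tau(d\Omega)=\frac{m\,w(\Omega)\,\Omega^{\nu+1}}{2|K(\Omega)|^2}\,d\Omega,\qquad\text{hence}\qquad\tau((0,\sigma])\le C\sigma^{s-1}.\tag{9}$$

In the continuum, Eq. (5) defines $H$ as a closed quadratic form, with the bath in the Fock space over $L^2(\tau;\mathbb C^3)$. Equations (2) and (5) imply

$$\mathbf r^2\le C(H+1),\qquad H_S+H_B\le C(H+1).\tag{10}$$

### B. Replacing the bath by a few oscillators

For a finite bath, define $\chi_T(y_l)=\int_0^\beta e^{iy_lt}\langle\mathbf r(t)\cdot\mathbf r\rangle\,dt$, with $t$ the imaginary time. The operator $\mathbf x_k=\mathbf a_k+\mathbf a_k^\dagger$ obeys $(\Omega_k^2-\partial_t^2)\mathbf x_k=2\Omega_k^2u_k\mathbf r$. Both $\mathbf x_k$ and $\partial_t\mathbf x_k$ commute with $\mathbf r$, so this equation can be solved by Fourier series inside the correlation function. The Hellmann–Feynman formula then yields

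$$\frac{\partial F_c}{\partial(u_k^2)}=T\sum_{l\ge1}y_l^2\chi_T(y_l)\,\frac{2\Omega_k}{\Omega_k^2+y_l^2}.$$

The spectral representation of $\chi_T$ and the $f$-sum rule give $0\le y_l^2\chi_T(y_l)\le3/m_r$ in any magnetic field. Interpolating linearly between two measures $\tau$ and $\tau'$, we obtain

$$|F_c-F_c'|\le\frac{3T}{m_r}\sum_{l\ge1}|M(iy_l)-M'(iy_l)|.\tag{11}$$

Since $0\le M(iy)-m_r\le C/y^2$, dominated convergence in Eqs. (7) and (11) shows that the continuum limit of $F_0$ exists.

Let $\sigma_j=2^{-j}$ and $I_j=(\sigma_{j+1},\sigma_j]$. For an integer $J\ge2$, put $n=J^2$. On each of $I_0,\dots,I_{n-1}$, replace $\tau$ by its $n$-point Gauss rule. Replace the rest by one oscillator of frequency $2^{-n}$ with the same value of $\int\Omega\,d\tau$. Call the resulting Hamiltonian $H_J$ and its bath-subtracted free energy $F_J$.

On $I_j$, the degree-$n$ Taylor polynomial of $\operatorname{Re}(\Omega+iy)^{-1}$ about the midpoint has error at most $3^{-n}/y^2$. The Gauss rule integrates this polynomial exactly. Equation (11) therefore gives

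$$|F_c-F_J|\le C\,2^{-n}/T.\tag{12}$$

There are at most $3(n^2+1)$ modes, each of frequency at least $2^{-n}$. Apply Eq. (10) to $H_J$ at $\beta=1$ and use monotonicity in $\beta$:

$$0\le\ln\operatorname{Tr}e^{-\beta(H_J-\inf H_J)}\le Cn^3\qquad(\beta\ge1).\tag{13}$$

The same bound holds for the free bath, and for $H_J$ with any of the terms linear in $\mathbf x_k$ deleted.

These bounds also let us differentiate asymptotic formulas. For $\beta\ge2$, Eq. (13) gives $\langle e^{\beta(H_J-\inf H_J)/2}\rangle\le e^{Cn^3}$. The $k$th moment of $\beta(H_J-\inf H_J)$ is thus at most $C_kn^{3k}$, so $T^k|\partial_T^kF_J|\le C_kn^{3k}T$ for $k\ge1$.

On $[T/2,T]$, the Landau–Kolmogorov inequality states that $|f|\le a$ and $T^k|f^{(k)}|\le b$ imply

$$T^j|f^{(j)}|\le C_k\,(a+a^{1-j/k}b^{j/k}),\qquad j<k.$$

Apply it to $F_{J+1}-F_J$, use Eq. (12), and sum over $J\ge\log_2\beta$. It follows that $F_c$ is smooth and that $T^k\partial_T^kF_c$ is bounded for each $k\ge1$.

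Applying the inequality again, with $k$ large, gives a **differentiation rule**. If $F_c-f=O(T^p)$ and every $T^kf^{(k)}$ is bounded, then $\partial_T^j(F_c-f)=O(T^{p-j-\eta})$ for every $\eta>0$.

### C. The low-lying levels

Let $p_J$ project $L^2(\tau)$ onto the functions that vanish on $(0,\sigma_J]$ and are polynomials of degree less than $n$ on each $I_j$, $j<J$. Let $Q_J$ project onto the states in which every boson lies in the range of $p_J$, and write $Q_J^\perp=1-Q_J$. Denote by $h_J$ the restriction of the form $H$ to the range of $Q_J$.

Diagonalizing $p_J\Omega p_J$ produces precisely the Gauss nodes and weights [18]. Hence

$$H_J=h_J+H_{\rm soft}-\mathbf r\cdot\mathbf X,\qquad \mathbf X=\sum_{\rm soft}\Omega_ku_k\mathbf x_k,\qquad \epsilon\equiv\sum_{\rm soft}\Omega_ku_k^2\le C\sigma_J^s.\tag{14}$$

Here "soft" means $\Omega_k\le\sigma_J$, and $H_{\rm soft}$ is the free Hamiltonian of those modes.

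The ranges of $Q_J$ increase, and their union contains a form core. The eigenvalues $e_1(J)\le e_2(J)\le\dots$ of $h_J$ therefore decrease with $J$, and $e_1(J)\to E\equiv\inf\operatorname{spec}H$. We call $e_i(J)$ *low* if $e_i(J)\le e_1(J)+\sigma_J/2$.

For a state $\psi$ of finite energy, write $f(\Omega)=\mathbf a(\Omega)\psi$. We call $\psi$ *regular with constant $b$* if $\|\psi\|\le b$, $\|\mathbf r\psi\|\le b$ and

$$\operatorname{dist}_{L^2(I_j,\tau)}\big(f,\ \text{polynomials of degree}<k\big)\le b\,2^{-k}\tau(I_j)^{1/2}\tag{15}$$

for all $j,k\ge0$. Such a state satisfies

$$\|Q_J^\perp\psi\|^2\le Cb^2\sigma_J^{s-1},\qquad |\langle Q_J\psi,HQ_J^\perp\psi\rangle|\le Cb^2\sigma_J^s.\tag{16}$$

The first bound holds because $Q_J^\perp$ is at most the number of bosons outside the range of $p_J$, whose expectation is $\|(1-p_J)f\|^2$. For the second, the identity $\mathbf a\,Q_J\psi=Q_Jp_Jf$ gives

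$$\langle Q_J\psi,HQ_J^\perp\psi\rangle=\langle Q_Jp_Jf,\Omega(1-p_J)f\rangle-\Big\langle\mathbf rQ_J\psi,\int_{(0,\sigma_J]}\Omega f\,d\tau\Big\rangle .$$

The two terms are $O(b^22^{-n})$ and $O(b^2\sigma_J^s)$.

Normalized low eigenvectors of $h_J$ and ground states of $H$ are regular with a common constant. Indeed, commuting an annihilation operator through the eigenvalue equation gives the respective pull-through formulas

$$\mathbf a_k\psi=u_k\Omega_k(h_J-e_i+\Omega_k)^{-1}\mathbf r\psi,\qquad \mathbf a(\Omega)\psi=\Omega(H-E+\Omega)^{-1}\mathbf r\psi.\tag{17}$$

Expand each resolvent about the midpoint of $I_j$. Since $h_J-e_i\ge-\sigma_J/2$ and only $j<J$ occurs for $h_J$, both series have ratio at most $1/2$. This proves Eq. (15). For $h_J$ we also use that $f$ has degree less than $n$ on $I_j$, and that the Gauss rule computes the norms of such polynomials exactly.

All these vectors have bounded $\langle H_S\rangle$ and bounded mean boson number $\langle N\rangle$. They thus lie within $C(\sigma_k^{s-1}+1/k)^{1/2}$ of the subspace $\{Q_k=1,\ N\le k,\ H_S\le k\}$, whose dimension is bounded uniformly in the trap. Fix $k$ so that this distance is below $1/2$. An orthonormal family of such vectors then has at most twice that dimension. Hence **the number of low levels and the degeneracy $d_0=\dim\ker(H-E)$ are bounded by a constant $L_0$.** Letting $k\to\infty$ shows that, for a fixed trap, these vectors form a precompact set.

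Next we show that low levels barely move with $J$. Suppose $e=e_i(J')$ is low and $J\le J'$. Let $\psi$ be a unit vector in the span of the first $i$ eigenvectors of $h_{J'}$, and put $\psi'=(h_{J'}-e)\psi$. Then $\psi$ and $\psi'$ are regular with constants $C$ and $C\sigma_J$, and $\langle\psi,\psi'\rangle\le0$. Equation (16) gives

$$\langle Q_J\psi,(H-e)Q_J\psi\rangle=\langle\psi,\psi'\rangle-\langle Q_J^\perp\psi,Q_J^\perp\psi'\rangle-\langle Q_J\psi,HQ_J^\perp\psi\rangle\le C\sigma_J^s .$$

Also $\|Q_J\psi\|^2\ge1/2$ once $J\ge J_0$, a uniform constant. The same computation applies to ground states of $H$, with $\psi'=0$. The min–max principle yields

$$0\le e_i(J)-e_i(J')\le C\sigma_J^s,\qquad 0\le e_k(J)-E\le C\sigma_J^s\quad(k\le d_0).\tag{18}$$

Let $1,\dots,L$, with $L\le L_0$, be the indices that are low for some $J\ge J_0$. Define the *dressed levels*

$$E_i=\inf\{e_i(J):\ J\ge J_0,\ e_i(J)\text{ is low}\}.$$

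They do not depend on temperature, and $E_1=E$. For each $i\le L$ and $J\ge J_0$,

$$\text{either}\quad 0\le e_i(J)-E_i\le C\sigma_J^s\qquad\text{or}\quad E_i\ge e_i(J)>e_1(J)+\sigma_J/2.\tag{19}$$

The first case holds if level $i$ is low at some $J'\ge J$, and the second holds otherwise.

Finally, **for a fixed trap and large $J$ there are exactly $d_0$ low levels.** Equation (18) supplies at least $d_0$. If there were more for infinitely many $J$, precompactness and lower semicontinuity of the form would produce $d_0+1$ orthonormal ground states. In particular $d_0\ge1$, because $e_1(J)$ is always low.

## III. Different QTF for different confinements

### A. Arbitrary trap: a uniform law

Fix $\eta_0\in(0,1/2)$ and choose $J$ so that $\sigma\equiv\sigma_J$ lies in $(T^{1-\eta_0}/2,\,T^{1-\eta_0}]$. Then $n=O(\ln^2T)$, and Eq. (12) gives $F_c=F_J+O(T^\infty)$. The estimates below hold with the same $J$ throughout $[T/2,T]$. We write $h=h_J$.

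Only the soft modes are treated perturbatively. Put $W=h-e_1+H_{\rm soft}$ and $Z(\lambda)=\operatorname{Tr}e^{-\beta(W-\lambda\mathbf r\cdot\mathbf X)}$. Choose $C_1$ with $\mathbf r^2\le C_1(h-e_1+1)$, and set $\theta=n^{-3}$ and $\lambda_*^2=\theta T/(C_1\epsilon)$. Note that $\lambda_*\to\infty$ as $T\to0$.

For real $|\lambda|\le\lambda_*$ and small $T$, completing the square gives

$$\lambda\,\mathbf r\cdot\mathbf X\le\theta H_{\rm soft}+\lambda^2\epsilon\,\mathbf r^2/\theta\le\theta W+T.$$

Jensen's inequality and Eq. (13) then give

$$Z(\lambda)/Z(0)\le e\,\langle e^{\theta\beta W}\rangle_0\le e\,\langle e^{\beta W/2}\rangle_0^{2\theta}\le C .$$

The bound extends to complex $|\lambda|\le\lambda_*$, because $|\operatorname{Tr}e^{A+iB}|\le\operatorname{Tr}e^A$ for Hermitian matrices [19]. Moreover $Z$ is even, by the symmetry $\mathbf a_k\to-\mathbf a_k$ of the soft modes.

Cauchy's estimate now bounds the second-order term of $Z(1)/Z(0)$ by $C\lambda_*^{-2}$, and the sum of all higher terms by $C\lambda_*^{-4}$. Strictly, one applies it on finite spectral subspaces of $W$. Both $Z(1)$ and $Z''(0)$ converge monotonically as the subspaces grow. Therefore

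$$F_c=-T\ln\operatorname{Tr}e^{-\beta h}-\int_0^{\beta/2}c(t)D(t)\,dt+O(n^6\sigma^{2s}/T),\tag{20}$$

where

$$c(t)=\langle\mathbf r(t)\cdot\mathbf r\rangle_h,\qquad D(t)=\sum_{\rm soft}\Omega_k^2u_k^2\left[e^{-\Omega_kt}+2n_B(\Omega_k)\cosh\Omega_kt\right].$$

Levels that are not low can be discarded, since Eq. (13) gives

$$\sum_{i\ \text{not low}}(1+e_i-e_1)\,e^{-\beta(e_i-e_1)/2}\le e^{Cn^3-(\beta/2-2)\sigma/2}=O(T^\infty).\tag{21}$$

Thus $0\le c(t)\le c(0)\le C$. As $\int_0^{\beta/2}D\,dt=\epsilon$, the integral in Eq. (20) is $O(\sigma^s)$, and so is the remainder. Equation (19) allows us to replace the low $e_i$ by the dressed levels with the same error. Since $\eta_0$ is arbitrary, we obtain **the first main result**. For every $\eta\in(0,1)$,

$$\boxed{F_0(T)=-T\ln\sum_{i=1}^{L}e^{-E_i/T}+F_u(T)+O(T^{\nu+3-\eta})}\tag{22}$$

uniformly over all traps obeying Eq. (2) with a given $C_0$. By the differentiation rule, Eq. (22) may be differentiated any number of times.

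The entropy $S_{\rm Sch}$ and the specific heat of the first term are nonnegative. With $C_V=T\partial_TS$, it follows that

$$S=(S_{\rm Sch}+S_u)\left[1+O(T^{1-\eta})\right],\qquad C_V\ge(\nu+1)S_u\,[1-o(1)].\tag{23}$$

Equation (8) is therefore an asymptotic floor for the entropy, and the specific heat is positive at low temperature. Because the bound is uniform, this remains true if the field and the trap are retuned at each temperature, for instance to follow a level crossing. For a radiation-type spectrum ($\nu=2$) with a cutoff, the floor is $\frac25\pi^4w_0T^3$.

### B. Fixed trap: the first non-universal power

Constants may now depend on the trap. For small $T$, $h$ has $d_0$ levels within $C\sigma^s$ of $E$, and all others lie above $E+\sigma/2$. Define

$$\rho_J=\frac1{d_0}\sum_{i\le d_0<l}|\mathbf r_{il}|^2\,\delta_{e_l-E},\qquad R_J(z)=\int\frac{\rho_J(d\Delta)}{\Delta+z}.$$

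For $t\le\beta/2$, the spectral representation and Eq. (21) give

$$c(t)=c_0+\int e^{-t\Delta}\rho_J(d\Delta)+O(\sigma^s/T),\qquad c_0=\frac1{d_0}\sum_{i,l\le d_0}|\mathbf r_{il}|^2 .$$

Insert this in Eq. (20). The contributions to the integral are as follows.

- The constant $c_0$ gives $c_0\epsilon$, and the error term gives $O(\sigma^{2s}/T)$.
- The factors $e^{-\Omega_kt}$ give $\sum\Omega_k^2u_k^2R_J(\Omega_k)+O(T^\infty)$. This sum is $O(\sigma^s)$ and independent of temperature at fixed $J$.
- The thermal factors with $\Omega_k>\sigma/4$ give $O(T^\infty)$.
- For $\Omega_k\le\sigma/4$, the thermal factors integrate, up to $O(T^\infty)$, to $2n_B\Delta/(\Delta^2-\Omega_k^2)=(2n_B/\Delta)[1+O(\Omega_k^2/\sigma^2)]$.

The Gauss sums of $\Omega^2n_B$ and $\Omega^4n_B$ equal their integrals up to $O(T^\infty)$. Indeed, both functions are analytic and uniformly bounded on the disc of radius $|I_j|$ about the midpoint of $I_j$. Hence

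$$F_c=E_J^*-T\ln d_0-2R_J(0)\,\Phi(T)\left[1+O(T^2/\sigma^2)\right]+O(n^6\sigma^{2s}/T).\tag{24}$$

Here $E_J^*=E+O(\sigma^s)$ depends only on $J$. By Eq. (9),

$$\Phi(T)\equiv\int\Omega^2n_B\,d\tau=\tfrac12mw_0\,\Gamma(\nu+4)\zeta(\nu+4)\,T^{\nu+4}\left[1+O(T^{\min(1,\nu+1)})\right].$$

It remains to identify the limit of $2R_J(0)$. Let $P$ project onto the ground level of $H$. The natural candidate is the Van Vleck susceptibility

$$\chi=\frac2{d_0}\sum_\alpha\operatorname{Tr}\Big[Pr_\alpha\frac{1-P}{H-E}\,r_\alpha P\Big].\tag{25}$$

Since $H$ has no gap, even the finiteness of $\chi$ needs proof.

Let $P_J$ project onto the low levels of $h$. Put $Y=d_0^{-1/2}(1-P)\mathbf rP$ and $Y_J=d_0^{-1/2}(1-P_J)\mathbf rP_J$, and use Hilbert–Schmidt inner products. Then $R_J(z)=\langle Y_J,(h-E+z)^{-1}Y_J\rangle$. Likewise $\chi=2R(0^+)$, where $R(z)=\langle Y,(H-E+z)^{-1}Y\rangle$.

For a ground state $\psi$, Eq. (16) and the gap of $h$ give

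$$\|(1-P_J)\psi\|^2\le\|Q_J^\perp\psi\|^2+\frac2\sigma\langle Q_J\psi,(H-E)Q_J\psi\rangle\le C\sigma^{s-1}.$$

The two projections have equal rank, so $\|P-P_J\|^2\le C\sigma^{s-1}$. Also $\|(H-E)^{1/2}(P-P_J)\|^2\le C\sigma^s$ by Eq. (18). Equation (10) then implies

$$\|Y-Y_J\|^2\le C\sigma^{s-1}.\tag{26}$$

For $0<z\le1$, the columns of $\xi=(H-E+z)^{-1}Y$ are regular with constant $C/z$. To see this, put $\xi'=(H-E+z)^{-1}r_\alpha\psi$. A second pull-through gives

$$\mathbf a(\Omega)\xi'=(H-E+z+\Omega)^{-1}\left[r_\alpha\,\mathbf a(\Omega)\psi+\Omega\,\mathbf r\xi'\right].$$

By Eqs. (10) and (17), $\|\mathbf r\xi'\|\le C/z$, and $\|r_\alpha\mathbf a(\Omega)\psi\|\le C$ on the half-disc $\operatorname{Re}\Omega>0$, $|\Omega|<2$. The right side is therefore analytic and bounded by $C/z$ there, which implies Eq. (15). Subtracting the regular vector $Pr_\alpha\psi/z$ gives the claim.

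Now put $\gamma=(s-2)/4$ and $z_J=\sigma_J^{1+\gamma}$, and take $z\in[z_{J+1},z_J]$. Both $\sigma^{s-1}/z$ and $\sigma^s/z^2$ are then $O(\sigma^{2\gamma})$.

The variational formula for an inverse gives $R_J(z)\le\langle Y_J,(H-E+z)^{-1}Y_J\rangle$. With Eq. (26), this yields $R_J^{1/2}\le R^{1/2}+C\sigma^\gamma$.

For the converse, use $\|\xi\|^2\le R/z$, $\|Q_J^\perp Y\|\le\|Y-Y_J\|$ and Eq. (16):

$$\langle Q_J\xi,(h-E+z)Q_J\xi\rangle=\langle Q_J\xi,Y\rangle-\langle Q_J\xi,HQ_J^\perp\xi\rangle\le(R^{1/2}+C\sigma^\gamma)^2.$$

The Cauchy–Schwarz inequality then gives

$$R=\langle Q_J\xi,Y_J\rangle+\langle\xi,Y-Y_J\rangle\le(R_J^{1/2}+C\sigma^\gamma)(R^{1/2}+C\sigma^\gamma).$$

Thus $|R(z)^{1/2}-R_J(z)^{1/2}|\le C\sigma^\gamma$.

The gap of $h$ also gives $R_J(z)\le R_J(0)\le(1+2\sigma^\gamma)R_J(z)$. The numbers $b_J=R(z_J)^{1/2}$ therefore obey $0\le b_{J+1}-b_J\le C\sigma_J^\gamma(1+b_J)$. Since $\sum_J\sigma_J^\gamma$ converges, we conclude that

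$$\chi<\infty,\qquad 2R_J(0)=\chi+O(\sigma^\gamma).\tag{27}$$

Moreover $\chi>0$. Otherwise the position operator would have a finite-dimensional invariant subspace, and hence an eigenvector.

Choose $\eta_0=(s-2)/4s$. The three relative errors $\sigma^\gamma$, $T^2/\sigma^2$ and $n^6\sigma^{2s}/T^{s+2}$ are then all $O(T^{\delta})$, where

$$\delta=\frac{s-2}{2s}=\frac{\nu+1}{2\nu+6}.$$

By Eq. (24), the function $F_c+T\ln d_0+\chi\Phi$ varies by $O(T^{s+1+\delta})$ over $[T/2,T]$ and tends to $E$ as $T\to0$. Summing over successive halvings of $T$ gives **the second main result**:

$$\boxed{F_0(T)=E-T\ln d_0+F_u(T)-\tfrac12mw_0\,\Gamma(\nu+4)\zeta(\nu+4)\,\chi\,T^{\nu+4}+O(T^{\nu+4+\delta})}\tag{28}$$

This too may be differentiated, with an arbitrarily small loss in $\delta$. In particular, the following limit depends only on $\nu$:

$$\lim_{T\to0}\frac{S-\ln d_0-S_u}{m\chi T^2\,S_u}=\frac{(\nu+3)(\nu+4)\,\zeta(\nu+4)}{3\,\zeta(\nu+2)}.\tag{29}$$

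The term $\ln d_0$ cannot be dropped. Take an axially symmetric ring threaded by half a flux quantum, with azimuth $\phi$. Complex conjugation followed by multiplication by $e^{i\phi}$ commutes with $H$ and sends the integer total angular momentum $\ell$ to $1-\ell$. Hence $d_0$ is even at every coupling strength.

For comparison, Eqs. (22) and (28) without $F_u$ describe coordinate coupling with spectral density proportional to $\omega^s$. There the leading power of $T$ already carries the trap-dependent factor $\chi$. The universality of the leading power is thus a feature of momentum dissipation.

### C. Harmonic trap at any field strength

Let $V=\frac12m\omega_0^2\mathbf r^2$ with $\omega_0$ fixed, and let the field be uniform with $\omega_c=|q|B/mc$. The limit $B\to\infty$ falls outside Eq. (2), so we treat it directly.

For coordinate coupling, Ref. [20] gives $F_c=\pi^{-1}\int_0^\infty T\ln(2\sinh\frac{\omega}{2T})\operatorname{Im}\partial_\omega\ln\det\alpha\,d\omega$, where $\alpha$ is the response matrix. Using Eq. (6) and integrating by parts,

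$$S=S_u+\frac1\pi\int_0^\infty\partial_Tn_B\sum_{\ell=0,\pm1}\vartheta_\ell\,d\omega,\qquad\vartheta_\ell=-\arg\Big[\omega_0^2-\ell\omega_c\omega-\frac{\omega^2}{K}\Big]\in[0,\pi].\tag{30}$$

This reproduces the terms $F_0(T,0)+\Delta_1F_0$ of Refs. [7,9], but not their third term $\Delta_2F_0$. In Eq. (67) of the arXiv version of Ref. [7], the determinant is differentiated with its explicit factor $G^2=(m_rK/m)^2$ held fixed. The omitted derivative is exactly the integrand of $\Delta_2F_0$. Their final formula contains the full derivative as well, so it counts this contribution twice.

At fixed $B$, one finds $\vartheta_1+\vartheta_{-1}-2\vartheta_0\simeq\pi w_0\omega_c^2\omega^{\nu+5}/\omega_0^6$. The field therefore first enters the thermal free energy through

$$-w_0\,\Gamma(\nu+6)\zeta(\nu+6)\,\frac{\omega_c^2}{\omega_0^6}\,T^{\nu+6}.$$

This agrees with Eq. (28), since $\chi=3/m\omega_0^2$ does not depend on $B$.

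For a law uniform in $B$, put $\omega_m=\omega_0^2/\omega_c$. Frequencies above $T\ln^2T$ contribute $O(T^\infty)$ to Eq. (30). Below this value, the bracket divided by $\omega_0^2$ equals $1-\ell\omega/\omega_m+O(\omega^2)$ and has imaginary part $O(\omega^s)$, uniformly in $B$.

Thus $\vartheta_0$ and $\vartheta_{-1}$ are $O(\omega^s)$. Outside the window $|\omega/\omega_m-1|\le T$, the phase $\vartheta_1$ differs from a step of height $\pi$ at $\omega_m$ by $O(\omega^s/T)$. These errors add $O(T^{s-1})=O(TS_u)$ to the entropy.

The step itself gives the oscillator entropy

$$s_B(y)=\frac y{e^y-1}-\ln(1-e^{-y}),\qquad y=\omega_m/T.$$

The window matters only for $y\le2\ln^2T$. It contributes at most $CT(1+y)s_B(y)$, because $y^2e^y/(e^y-1)^2\le(1+y)s_B(y)$. Hence, **uniformly for all $B$**,

$$S(T,B)=\left[S_u(T)+s_B\!\Big(\frac{\omega_0^2}{\omega_cT}\Big)\right]\left[1+O(T\ln^2T)\right].\tag{31}$$

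The control parameter $x=\omega_cT/\omega_0^2$ identified in Ref. [9] is the right one. The regimes, however, are those of Table I, and in none of them is $S\propto T^{\nu+3}$.

| Regime | Range of $x$ | Entropy as $T\to0$ |
|---|---|---|
| Universal | $x\ll1/\ln(1/T)$ | $S_u\propto T^{\nu+1}$ |
| Activated | $1/\ln(1/T)\ll x\ll1$ | $x^{-1}e^{-1/x}$ |
| Logarithmic | $x\gg1$ | $1+\ln x$ |

*Table I. Low temperature regimes of the magneto-oscillator with momentum dissipation.*

## IV. Conclusions

Momentum dissipation gives a confined charged particle an entropy proportional to $T^{\nu+1}$, whose exponent and coefficient are both set by the bath. This holds at any coupling strength, in every trap and field satisfying Eq. (2). Field and confinement can add a Schottky entropy, create a ground-state degeneracy, and set the susceptibility that multiplies $T^{\nu+3}$. They cannot remove the universal term, so a faster decay of the entropy requires a different bath spectrum.

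The derivation assumes a bath with a highest frequency, and either hard walls or a potential growing at least quadratically. It does not cover the unconfined particle.

## References

[1] U. Weiss, *Quantum Dissipative Systems* (World Scientific, Singapore, 2008).

[2] G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A **37**, 4419 (1988).

[3] A. J. Leggett, Phys. Rev. B **30**, 1208 (1984).

[4] A. Cuccoli, A. Fubini, V. Tognetti, and R. Vaia, Phys. Rev. E **64**, 066124 (2001).

[5] J. Ankerhold and E. Pollak, Phys. Rev. E **75**, 041103 (2007).

[6] C.-Y. Wang and J.-D. Bao, Chin. Phys. Lett. **25**, 429 (2008).

[7] S. Gupta and M. Bandyopadhyay, J. Stat. Mech. P04034 (2013); arXiv:1203.0771.

[8] A. Ghosh, M. Bandyopadhyay, S. Dattagupta, and S. Gupta, arXiv:2306.02665.

[9] A. Rajesh and M. Bandyopadhyay, arXiv:1405.1552.

[10] R. Görlich and U. Weiss, Phys. Rev. B **38**, 5245 (1988).

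[11] I. de Vega, U. Schollwöck, and F. A. Wolf, Phys. Rev. B **92**, 155126 (2015).

[12] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, arXiv:2603.25708.

[13] J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao, arXiv:2610.02167; J. Jiang and N. Ju, arXiv:2611.30187.

[14] C. Gérard, Ann. Henri Poincaré **1**, 443 (2000).

[15] T. Takaesu, arXiv:2407.13462.

[16] A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[17] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, New York, 1979).

[18] G. H. Golub and J. H. Welsch, Math. Comp. **23**, 221 (1969).

[19] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Sec. IX.3.

[20] X. L. Li, G. W. Ford, and R. F. O'Connell, Phys. Rev. A **42**, 4519 (1990).
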